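# SHORT PROOFS FOR THE CURVATURE MEASURES OF PARALLEL SETS AND OF THE WIENER SAUSAGE

Claude

*Autonomous unpublished manuscript*

Curvature measures of a parallel neighborhood depend continuously on the underlying compact set, provided that the radius is a regular value of its distance function. We derive this theorem of Rataj, Spodarev and Meschenmoser directly from the parallelogram law and the local Steiner formula. We also give a short proof of their result that the planar Wiener sausage has finite mean Euler number, making no use of critical values.

**1. Introduction.** A compact set $A\subseteq\mathbb R^d$ may be very irregular, but its parallel neighborhood $A_r$ has curvature measures whenever $r$ is a regular value of the distance function. This rests on Fu's theorem [4] that the closure of the complement of $A_r$ then has positive reach. Rataj, Spodarev and Meschenmoser proved that these measures converge weakly when $A$ is approximated in the Hausdorff metric; see [9], Theorem 5.2. This theorem is the basis of their approximation of the Wiener sausage. Quantitative estimates in terms of the $\mu$-reach were obtained with normal cycles in [2], and continuity in the radius is treated in [10].

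The proof in [9] passes through four lemmas on the semicontinuity of nearest-point sets and of a generalized gradient, on a uniform lower bound for the latter, and on rolling balls. It also invokes Federer's characterization of reach and his convergence theorem ([3], Theorems 4.18 and 5.9). Our proof needs none of these. The uniform bound on the reach comes from one identity, used twice: if a point close to the closed complement had two nearest points in it, then their slightly displaced midpoint would be nearer still and would also lie in the complement. The only result on curvature measures that we use is the formula which defines them.

Two ideas behind this argument are borrowed. The link between semiconcavity and positive reach of regular superlevel sets is classical; see [1], [4] and [13]. Reading off the convergence of curvature measures from that of Steiner polynomials goes back to Federer [3], and we carry out this step in full.

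The other principal result of [9] states that the planar Wiener sausage has a finite mean number of holes for every radius ([9], Proposition 4.1). Its proof combines a packing estimate, the summability of the square roots of the gaps between critical values, and a scaling comparison of nearby radii. Recently, Guillaume developed the deterministic part of this method [5] and found the small-radius asymptotics by much finer estimates [6]. We instead cut the path into small pieces and apply the planar kinematic formula to each pair of them. The Mayer–Vietoris inequality behind Lemma 3.1 is standard and also appears in [5]. The perimeter bound in Lemma 3.2 is an elementary case of Kneser's inequality [7].

Section 2 collects the definitions and the classical formulae. The mean Euler number is treated in Section 3. The convergence theorem is proved in Section 4, which is independent of Section 3, and is applied to the Wiener sausage in Section 5. The statements of [9] on volume and surface area that derive from Stachó's theorem, and its simulations, are not revisited.

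**2. Curvature measures and the Wiener sausage.** Write $V_d$ for the volume in $\mathbb R^d$ and $\omega_i$ for the volume of the unit $i$-ball. For a nonempty closed set $A\subseteq\mathbb R^d$, put

$$\Delta_A(x)=\min_{a\in A}|x-a|,\qquad \Sigma_A(x)=\{a\in A:|x-a|=\Delta_A(x)\},\qquad A_r=\{\Delta_A\le r\}.$$

For compact sets, $|\Delta_A-\Delta_B|\le d_H(A,B)$, where $d_H$ is the Hausdorff distance. A point $x$ is *critical* if $x\in\operatorname{conv}\Sigma_A(x)$, and *regular* otherwise. The positive values of $\Delta_A$ at critical points form the set $C(A)$.

The *reach* of a nonempty closed set $M$ is the supremum of those $t\geq 0$ for which every $x$ with $\Delta_M(x)<t$ has a unique nearest point $\xi_M(x)$ in $M$. If it is positive, the *curvature measures* of $M$ are the signed Radon measures on $\partial M$ determined by the local Steiner formula

$$V_d\big((M_t\setminus M)\cap\xi_M^{-1}(F)\big)=\sum_{i=1}^d\omega_it^iC_{d-i}(M;F),\qquad 0\le t<\operatorname{reach}M, \tag{2.1}$$

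for bounded Borel sets $F$; see [3], Theorem 5.6. As in [9] and [11], we set

$$C_i(A_r;\cdot)=(-1)^{d-i-1}C_i\big(\overline{\mathbb R^d\setminus A_r};\cdot\big),\qquad i=0,\dots,d-1, \tag{2.2}$$

if $A$ is compact and the set on the right has positive reach. The total masses are the *intrinsic volumes* $V_i(A_r)$.

The next two facts are needed only in Section 3. For a compact set $S\subseteq\mathbb R^2$, let $c(S)$ be the number of its components and $h(S)$ the number of its *holes*, that is, of bounded components of $\mathbb R^2\setminus S$. On *polyconvex* sets (finite unions of compact convex sets), the Euler number $V_0=c-h$ is additive. Moreover, such sets satisfy the principal kinematic formula

$$\int_{SO(2)}\int_{\mathbb R^2}V_0\big(S\cap(\theta T+x)\big)\,dx\,d\theta=V_2(S)V_0(T)+\frac2\pi V_1(S)V_1(T)+V_0(S)V_2(T), \tag{2.3}$$

where $d\theta$ is the uniform probability measure; see [12], Section 5.1. For a finite union of discs, $V_1$ is half the boundary length.

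Finally, let $X$ be a standard Brownian motion in $\mathbb R^d$ starting at the origin, and let $\Xi=X([0,1])$. The *Wiener sausage* of radius $r$ is the set $\Xi_r$.

**3. Integrability of the Euler number.** Throughout this section, $d=2$. We first bound the number of holes of a union in terms of pairwise intersections.

LEMMA 3.1. *Let $S_1,\dots,S_k$ be polyconvex sets without holes. Then $V_0(S_i\cap S_j)=c(S_i\cap S_j)\ge0$ and*

$$h(S_1\cup\dots\cup S_k)\le\sum_{i<j}V_0(S_i\cap S_j).$$

PROOF. The complement of $S_i\cap S_j$ is the union of two intersecting connected sets. Hence $S_i\cap S_j$ has no holes, which is the first assertion. For polyconvex $S$ and $T$, additivity gives

$$h(S\cup T)=c(S\cup T)-V_0(S)-V_0(T)+V_0(S\cap T)\le h(S)+h(T)+c(S\cap T).$$

Apply this for $j=2,\dots,k$ to $S=S_1\cup\dots\cup S_{j-1}$ and $T=S_j$, noting that $c(S\cap T)\le\sum_{i<j}c(S_i\cap S_j)$. □

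By an *$s$-cluster* we mean a nonempty finite union of closed discs of radius $s$ that have a point in common. A cluster is star-shaped, so it is connected and has no holes.

LEMMA 3.2. *If $S$ and $T$ are $s$-clusters, the integral in (2.3) is at most $40\pi s^2$.*

PROOF. We have $V_0(S)=1$ and $V_2(S)\le4\pi s^2$. Each arc of $\partial S$ spans, with the center of its disc, a sector contained in $S$ and in the Voronoi cell of that center. These sectors do not overlap, and their total area is $sV_1(S)$. Thus $V_1(S)\le4\pi s$. The same holds for $T$, and (2.3) gives the bound. □

PROPOSITION 3.1. *For every $r>0$, we have $\mathbb E\,h(\Xi_r)<\infty$.*

PROOF. The number $h(\Xi_r)$ is measurable, since the components of an open set can be detected by polygonal lines with rational vertices.

Let $k$ range over the powers of two. Cut $X$ into the independent, isotropic pieces

$$Y_i(t)=X\Big(\frac{i-1}k+t\Big)-X\Big(\frac{i-1}k\Big),\qquad 0\le t\le\frac1k,\quad i=1,\dots,k,$$

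and let $\delta_i$ be the diameter of the range of $Y_i$. Let $K$ be the least $k$ for which all $\delta_i\le r/2$; it is finite by uniform continuity. If $K=1$, then $\Xi_r$ is star-shaped and has no holes. If $K=k\ge2$, then minimality implies that $\delta_l>r/4$ for some $l$. Put

$$p_k=P(\delta_l>r/4)=P\big(\operatorname{diam}\Xi>r\sqrt k/4\big).$$

Fix $k\ge2$ and $n\in\mathbb N$, and set $s=r+n^{-1/4}$. Let $S_i$ be the union of the discs of radius $s$ with centers $X(\frac{i-1}{k}+\frac{q}{kn})$, $q=0,\dots,n$. It is an $s$-cluster whenever $\delta_i\le r/2$. We claim that for all $i<j$ and all $l$,

$$\mathbb E\big[V_0(S_i\cap S_j);\,K=k,\ \delta_l>r/4\big]\le(1+20ks^2)\,p_k. \tag{3.1}$$

If $j\le i+2$ and $K=k$, every disc of $S_i$ and $S_j$ contains $X(i/k)$. Then $S_i\cap S_j$ is star-shaped and has Euler number $1$, so (3.1) holds.

If $j\ge i+3$, choose $m\ne l$ with $i<m<j$. We may enlarge the event in (3.1) to

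$$G=\{\delta_i\le r/2,\ \delta_j\le r/2,\ \delta_l>r/4\},$$

on which the integrand is nonnegative by Lemma 3.1. Write $S_j=T+z+Y_m(1/k)$, where

$$T=S_j-X\Big(\frac{j-1}{k}\Big),\qquad z=\sum_{q<j,\ q\ne m}Y_q(1/k).$$

Now replace $Y_j$ by $\theta Y_j$, with an independent uniform rotation $\theta$. This preserves the joint law of the pieces, leaves $G$ and $S_i$ unchanged, and turns $S_j$ into $\theta T+z+Y_m(1/k)$. Condition on $(Y_q)_{q\ne m}$, which determines $G$, $S_i$, $T$ and $z$. The Gaussian vector $Y_m(1/k)$ is independent of these data and of $\theta$, and its density is at most $k/(2\pi)$. By Lemma 3.2,

$$\mathbb E\big[V_0(S_i\cap S_j);G\big]\le\frac k{2\pi}\,40\pi s^2P(G)\le20ks^2p_k.$$

This proves (3.1). Summing over $i,j,l$ and using Lemma 3.1, we obtain for $U_n=S_1\cup\dots\cup S_k$ that

$$\mathbb E\big[h(U_n);K=k\big]\le k^3(1+20ks^2)\,p_k.$$

Let $n\to\infty$. Since $X$ is almost surely Hölder continuous of order $1/3$, we have $\Xi_r\subseteq U_n\subseteq\Xi_{r+n^{-1/4}}$ for large $n$. Each hole of $\Xi_r$ therefore meets the complement of $U_n$ for all large $n$, and then contains a hole of $U_n$. Hence $h(\Xi_r)\le\liminf_nh(U_n)$. Applying Fatou's lemma for each $k$ and summing, we get

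$$\mathbb E\,h(\Xi_r)\le\sum_{k=2,4,8,\dots}k^3(1+20kr^2)\,p_k.$$

The series converges, because $\mathbb E(\operatorname{diam}\Xi)^{10}<\infty$ implies $p_k=O(k^{-5})$. □

As $\Xi_r$ is connected, its Euler number is $1-h(\Xi_r)$.

COROLLARY 3.1. *For every $r>0$, the Euler number of the planar Wiener sausage $\Xi_r$ is integrable.*

**4. Convergence of curvature measures.** We return to arbitrary dimension and prove the main result, which is Theorem 5.2 of [9].

THEOREM 4.1. *Suppose that $A^n,A\subseteq\mathbb R^d$ are nonempty and compact, $d_H(A^n,A)\to0$, and $r\in(0,\infty)\setminus C(A)$. Then $r\notin C(A^n)$ for all large $n$, and*

$$C_i(A^n_r;\cdot)\to C_i(A_r;\cdot)\quad\text{weakly},\qquad i=0,\dots,d-1.$$

The proof will also show that these measures are defined. Regularity enters only through the following observation.

LEMMA 4.1. *Let $p$ be a regular point of $\Delta_A$. There is a vector $u$ such that*

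$$\liminf_{n\to\infty}\,u\cdot(w_n-a_n)\ge1$$

*whenever $d_H(A^n,A)\to0$, $w_n\to p$ and $a_n\in\Sigma_{A^n}(w_n)$. Moreover, $\Delta_A(p+u/n)>\Delta_A(p)$ for large $n$.*

PROOF. Separating $p$ from the compact convex set $\operatorname{conv}\Sigma_A(p)$, we find $u$ with $u\cdot(p-a)\ge1$ for all $a\in\Sigma_A(p)$. The sequence $(a_n)$ is bounded. Each of its cluster points lies in $A$, at distance $\lim\Delta_{A^n}(w_n)=\Delta_A(p)$ from $p$, and so belongs to $\Sigma_A(p)$. This proves the first assertion. Taking $A^n=A$ and $w_n=p+u/n$, we get for large $n$

$$\Delta_A(p)^2\le|p-a_n|^2=\Delta_A(w_n)^2-\frac2n\,u\cdot(w_n-a_n)+\frac{|u|^2}{n^2}<\Delta_A(w_n)^2.\qquad\square$$

From now on, assume the hypotheses of Theorem 4.1 and put

$$D=\{\Delta_A\ge r\},\qquad D^n=\{\Delta_{A^n}\ge r\}.$$

Note that any sequence with $\Delta_{A^n}(x_n)\to r$ is bounded. It thus has a subsequence converging to a point $p$ with $\Delta_A(p)=r$, and $p$ is regular.

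LEMMA 4.2. *We have $\liminf_n\operatorname{reach}D^n>0$ and $\operatorname{reach}D>0$.*

PROOF. The second assertion is the case $A^n=A$ of the first. Suppose that the first fails. Then, along a subsequence, there are points $x_n$ with two distinct nearest points $y_n,z_n$ in $D^n$, at a distance $t_n\to0$. Since $x_n\notin D^n$, we have $r-t_n\le\Delta_{A^n}(x_n)<r$. We may therefore assume that $x_n$ converges to a regular point $p$. Take $u$ from Lemma 4.1 and set

$$\sigma_n=\frac{|y_n-z_n|^2}4>0,\qquad w_n=\frac{y_n+z_n}2+\sigma_nu.$$

Then $\sigma_n\to0$ and $w_n\to p$. By the parallelogram law, every $a\in\mathbb R^d$ satisfies

$$|w_n-a|^2=\frac{|y_n-a|^2+|z_n-a|^2}2+\sigma_n\big[\,2u\cdot(w_n-a)-1-\sigma_n|u|^2\,\big]. \tag{4.1}$$

For $a=x_n$, the first term on the right equals $t_n^2$ and the bracket tends to $-1$. Hence $|w_n-x_n|<t_n$ for large $n$.

For $a=a_n\in\Sigma_{A^n}(w_n)$, the first term is at least $r^2$ and, by Lemma 4.1, the bracket has lower limit at least $1$. Hence $w_n\in D^n$ for large $n$.

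Together, these conclusions contradict $\Delta_{D^n}(x_n)=t_n$. □

PROOF OF THEOREM 4.1. Suppose that $r\in C(A^n)$ for infinitely many $n$. Along a subsequence, corresponding critical points $w_n$ converge to a regular point $p$ of $\Delta_A$. Take $u$ from Lemma 4.1. Since $w_n\in\operatorname{conv}\Sigma_{A^n}(w_n)$, some $a_n\in\Sigma_{A^n}(w_n)$ satisfies $u\cdot(w_n-a_n)\le0$, contrary to that lemma. Thus $r\notin C(A^n)$ for large $n$.

The last assertion of Lemma 4.1, applied to $A$ and to each such $A^n$, shows that

$$D=\overline{\mathbb R^d\setminus A_r},\qquad D^n=\overline{\mathbb R^d\setminus A^n_r}.$$

By Lemma 4.2, after discarding finitely many $n$, all these sets have reach greater than some $\rho>0$. In particular, (2.2) applies.

Fix $x\in\mathbb R^d$ and choose $y_n\in\Sigma_{D^n}(x)$. Every point of the dense subset $\{\Delta_A>r\}$ of $D$ lies in $D^n$ for large $n$, so $\limsup|x-y_n|\le\Delta_D(x)$. On the other hand, every cluster point of $(y_n)$ lies in $D$. Consequently,

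$$\Delta_{D^n}(x)\to\Delta_D(x),\qquad\text{and}\qquad\xi_{D^n}(x)\to\xi_D(x)\quad\text{if }\Delta_D(x)<\rho. \tag{4.2}$$

Let $f$ be continuous with compact support, let $0<t<\rho$, and let $M$ be $D$ or $D^n$. Integrating (2.1) against $f$ and then over the radii in $(0,t)$ gives

$$\int_{\{\Delta_M<t\}}f(\xi_M(x))\big(t-\Delta_M(x)\big)\,dx=t\int_Mf\,dx+\sum_{i=1}^d\frac{\omega_it^{i+1}}{i+1}\int f\,dC_{d-i}(M;\cdot). \tag{4.3}$$

Extend the integrand on the left by zero. It is bounded by $t\max|f|$ and vanishes outside the $t$-neighborhood of the support of $f$. By (4.2), the integrands for $M=D^n$ converge at every point to the one for $M=D$. By dominated convergence, the polynomials on the right of (4.3) converge for every $t\in(0,\rho)$. Their degrees are at most $d+1$, so their coefficients converge too. In view of (2.2),

$$\int f\,dC_i(A_r^n;\cdot)\to\int f\,dC_i(A_r;\cdot),\qquad i=0,\dots,d-1.$$

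All these measures are concentrated in one ball, so the same holds for every continuous $f$. □

**5. Application to approximations of the Wiener sausage.** Rataj, Schmidt and Spodarev proved that $P(r\in C(\Xi))=0$ for each fixed $r>0$ if $d\le3$; see [8], Theorem 4.1. As in [9], this allows one to apply the convergence theorem path by path.

COROLLARY 5.1. *Let $d\le3$ and $r>0$. Let $\Xi^n$ be random nonempty compact sets, for instance polygonal lines, with $d_H(\Xi^n,\Xi)\to0$ almost surely. Then, for $i=0,\dots,d-1$:*

(i) *almost surely, $C_i(\Xi_r^n;\cdot)\to C_i(\Xi_r;\cdot)$ weakly;*

(ii) *$\mathbb EV_i(\Xi_r^n)\to\mathbb EV_i(\Xi_r)$, provided that the variables $V_i(\Xi_r^n)$ are defined and uniformly integrable.*

PROOF. Theorem 4.1 gives (i). The test function $f=1$ yields $V_i(\Xi^n_r)\to V_i(\Xi_r)$ almost surely, and (ii) follows. □

## REFERENCES

[1] BANGERT, V. (1982). Sets with positive reach. *Arch. Math.* **38** 54–57.

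[2] CHAZAL, F., COHEN-STEINER, D., LIEUTIER, A. and THIBERT, B. (2008). Stability of curvature measures. arXiv:0812.1390.

[3] FEDERER, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93** 418–491.

[4] FU, J. H. G. (1985). Tubular neighborhoods in Euclidean spaces. *Duke Math. J.* **52** 1025–1046.

[5] GUILLAUME, T. (2026). Holes in planar parallel sets: An integrated Betti-number bound and its pointwise failure. arXiv:2609.31691.

[6] GUILLAUME, T. (2026). Strong laws for the holes of the planar Wiener sausage. arXiv:2612.16369.

[7] KNESER, M. (1951). Über den Rand von Parallelkörpern. *Math. Nachr.* **5** 241–251.

[8] RATAJ, J., SCHMIDT, V. and SPODAREV, E. (2009). On the expected surface area of the Wiener sausage. *Math. Nachr.* **282** 591–603.

[9] RATAJ, J., SPODAREV, E. and MESCHENMOSER, D. (2009). Approximations of the Wiener sausage and its curvature measures. *Ann. Appl. Probab.* **19** 1840–1859. arXiv:0910.3841.

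[10] RATAJ, J., WINTER, S. and ZÄHLE, M. (2021). Mean Lipschitz–Killing curvatures for homogeneous random fractals. arXiv:2107.14431.

[11] RATAJ, J. and ZÄHLE, M. (2005). General normal cycles and Lipschitz manifolds of bounded curvature. *Ann. Global Anal. Geom.* **27** 135–156.

[12] SCHNEIDER, R. and WEIL, W. (2008). *Stochastic and Integral Geometry.* Springer, Berlin.

[13] VIAL, J.-P. (1983). Strong and weak convexity of sets and functions. *Math. Oper. Res.* **8** 231–259.
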